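\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\frA}{\mathfrak{A}}
\newcommand{\frB}{\mathfrak{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sumpr}{\sideset{}{'}\sum}
\newcommand{\absN}[1]{\lvert\N(#1)\rvert}
\newcommand{\dtimes}{d^\times\!}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A short proof of Hecke's integral formula\\ for relative quadratic extensions}
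\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a quadratic extension $K/F$ of number fields, Yamamoto expressed
the partial zeta functions of $K$ as integrals of the Eisenstein series
of $F$ over the norm-one torus. We give a short proof of this formula,
for every signature and with the exact constant.
The integrand turns out to be a weighted sum of translates of one
elementary function on the torus, and the formula thereby reduces to
Euler's beta integral. In the half-plane of convergence, the proof needs
neither theta series nor a comparison of Haar measures.
\end{abstract}

\section{Introduction}
At an imaginary quadratic point $z$, the Eisenstein series
\[E(z,s)=\frac12\sumpr_{m,n\in\Z}\frac{(\im z)^s}{\lvert mz+n\rvert^{2s}}
\qquad(\im z>0,\ \re(s)>1)\]
is an elementary multiple of a partial zeta function attached to $\Q(z)$.
For a real quadratic field $K$, Hecke \cite{Hecke} replaced the point by
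a closed geodesic. Take a wide ideal class $A$ of $K$ and an ideal
$\Z z+\Z\in A^{-1}$ whose generator $z$ is smaller than its conjugate $z'$.
If $\eps>1$ is the fundamental unit, then
\begin{equation}\label{eq:classical}
\int_1^{\eps^2}E(z_t,s)\frac{dt}{t}
=\frac{d_K^{s/2}\,\Gamma(s/2)^2}{2\,\Gamma(s)}\,\zeta_K(s,A),
\qquad z_t=\frac{tz+z'i}{t+i}.
\end{equation}
A textbook account is in Siegel \cite{Siegel}.

Formulas of the same kind hold over other base fields; see
Yoshida \cite{Yoshida} for CM extensions and Konno \cite{Konno} for
biquadratic fields over an imaginary quadratic field.
Yamamoto \cite{Yamamoto} proved one for every quadratic extension $K/F$.
In it, the geodesic becomes a quotient of the torus
$T_{K/F}\subset(K\otimes_\Q\R)^\times$ of elements of relative norm $1$,
and $U_{K/F}$ is the group of units of $K$ lying in this torus.
The purpose of this paper is to give a simpler proof of that theorem:

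\begin{thm}[=Theorem \ref{thm:HIF}]
For every wide ideal class $A$ of $K$ and every $\frA\in A^{-1}$,
\[\xi_K(s,A)=\frac1{w_{K/F}}\int_{T_{K/F}/U_{K/F}^2}
\widehat E\bigl(\rho(\tilde u\frA),s\bigr)\,\dtimes u.\]
\end{thm}

The completed functions $\xi_K$ and $\widehat E$, the lattice
$\rho(\tilde u\frA)$, the measure and the index $w_{K/F}$ are those of
\cite{Yamamoto}; they are defined in \S2.

Earlier proofs of such formulas follow two lines.
Yamamoto writes $\xi_K$ and $\widehat E$ as Mellin transforms of theta
series over $T_K/U_K$ and $T_F/U_F$, where $T_k=(k\otimes_\Q\R)^\times$
and $U_k$ is the unit group. One transform is then fibred by the other, and
the quotient measure on $T_K/T_F$ is matched with the measure on $T_{K/F}$
for each of three kinds of infinite places.
The adelic argument of Zagier \cite{Zagier} and Wielonsky \cite{Wielonsky}
(see also \cite[\S3]{CL}) has the same shape, with Tate integrals in place
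of Mellin transforms. To extract the formula above from it, one must still
pass to lattices and match the measures.

The second line is Hecke's trick of unfolding the sum over the units,
and it is the closest to ours. Khayutin \cite[\S3]{Khayutin} gives a
concise version for extensions of $\Q$. There the unfolding takes place on
$T_K/\R^\times$, and the remaining integral is found by integrating a
Gaussian in two ways with the help of the quotient measure.
Bekki \cite{Bekki} treats arbitrary extensions of number fields,
using Heegner objects in a symmetric space and a relative gamma factor
defined through a compatible system of Haar measures.

Our proof stays on $T_{K/F}$, with the measure given in the statement.
Its starting point is the identity
\[\lVert\rho(z)\rVert^2=\absN{z}\,h(z/z'),\qquad
h(u)=\prod_v\bigl(\lvert u_w\rvert+\lvert u_w\rvert^{-1}\bigr)^{n_v},\]
which has the same form in every signature. (Here $v$ runs over the
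infinite places of $F$, $w$ is a place above $v$, and $n_v=[F_v:\R]$.)
It turns each term of the Eisenstein series into a multiple of a translate
of $h^{-s}$. The theorem then follows from one unfolding and one beta
integral. Both Mellin representations, the quotient $T_K/T_F$ and the
matching of measures disappear, and the convergence of the Eisenstein
series comes out of the same computation.

We do not claim a new mechanism. The unfolding is Hecke's,
the map $z\mapsto z/z'$ is used in \cite{Yamamoto}, and
Lemma \ref{lem:beta} is a form of the gamma factor computations in
\cite[\S3.1]{Bekki} and \cite[\S3]{Khayutin}.
For $F=\Q$ our argument is the classical proof of (\ref{eq:classical}).
The point is that, once the above identity is written down,
an arbitrary base field requires no additional step.

\bigbreak

The paper is arranged as follows. The definitions occupy \S2.
The whole proof for $\re(s)>1$, which is the range covered by the argument
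in \cite[\S3.1]{Yamamoto}, is in \ref{subsec:h} and \ref{subsec:HIF}.
For completeness, \ref{subsec:continuation} extends the formula to all
$s\neq0,1$ by the usual method; nothing before it depends on that subsection.

\subsection{Notation}
Let $k$ be a number field. We write $O_k$ for its ring of integers,
$U_k=O_k^\times$, $d_k$ for the absolute value of its discriminant,
and $S_k$ for its set of infinite places. We put
$k_\R=\prod_{v\in S_k}k_v$, $T_k=k_\R^\times$ and $n_v=[k_v:\R]$.
The absolute norm is $\N$, and $\lvert\,\cdot\,\rvert$ is the ordinary
absolute value on $\R$, $\C$ or the quaternions $\H$.
A primed sum omits the zero element.

The measure $dt$ on $k_v$ is $n_v$ times the Lebesgue measure, and
$\dtimes t=dt/\lvert t\rvert^{n_v}$ on $k_v^\times$.
Products carry product measures. In polar coordinates,
\begin{equation}\label{eq:polar}
\int_{k_v^\times}\varphi(\lvert t\rvert)\,\dtimes t
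=2c_v\int_0^\infty\varphi(r)\frac{dr}{r},\qquad
c_v=\begin{cases}1&(v\text{ real}),\\2\pi&(v\text{ complex}).\end{cases}
\end{equation}

We use three textbook facts \cite[Ch.~I, \S\S5, 7 and Ch.~VII, \S5]{Neukirch}.
A fractional ideal $\mathfrak a$ is a lattice of covolume
$d_k^{1/2}\N(\mathfrak a)$ in $k_\R$.
The Dedekind zeta series converges absolutely for $\re(s)>1$.
The group $U_k$ is finitely generated, and is cocompact in
$T_k^1=\{t\in T_k\mid\absN{t}=1\}$ (Dirichlet).
Cocompactness is needed only in \ref{subsec:continuation}.

\section{The Eisenstein series and the norm-one torus}
Fix a quadratic extension $K/F$ and a fractional ideal $\frA$ of $K$.
Let $A$ be the wide class of $\frA^{-1}$, and put $V=d_K^{1/2}\N(\frA)$.
A prime on an element of $K_\R$ or on a place of $K$ denotes conjugation
over $F$.

\subsection{The zeta function and the Eisenstein series}
The gamma factor of a number field $k$ is
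$\Gamma_k(s)=\prod_{v\in S_k}\gamma_v(s)$, where
\begin{equation}\label{eq:gamma}
\gamma_v(s)=\int_{k_v^\times}e^{-n_v\pi\lvert t\rvert^2}
\lvert t\rvert^{n_vs}\,\dtimes t
=c_v\,(n_v\pi)^{-n_vs/2}\,\Gamma(n_vs/2)
\end{equation}
for $\re(s)>0$, by (\ref{eq:polar}).
Let $\zeta_K(s,A)=\sum\N(\frB)^{-s}$, summed over the integral ideals
$\frB\in A$. These are the ideals $\alpha\frA^{-1}$ with
$0\neq\alpha\in\frA$ taken modulo $U_K$. So the completed zeta function is
\begin{equation}\label{eq:xi}
\xi_K(s,A):=d_K^{s/2}\,\Gamma_K(s)\,\zeta_K(s,A)
=\Gamma_K(s)\,V^s\sumpr_{\alpha\in\frA/U_K}\absN{\alpha}^{-s}.
\end{equation}

For $v\in S_F$, let $(\D_v,j_v)$ be $(\C,i)$ if $v$ is real and $(\H,j)$
if $v$ is complex. We give $\D_v=F_v\oplus F_vj_v$ the product measure.
Put $\D_F=\prod_v\D_v$, and $\lVert z\rVert=\prod_v\lvert z_v\rvert^{n_v}$
for $z\in\D_F$.

\begin{defn}
Let $\Lambda\subset\D_F$ be an $O_F$-stable lattice of covolume $V(\Lambda)$,
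with $\lVert\lambda\rVert\neq0$ for all nonzero $\lambda\in\Lambda$.
For $\re(s)>1$, its \emph{Eisenstein series} and the completion are
\[E(\Lambda,s)=V(\Lambda)^s\sumpr_{\lambda\in\Lambda/U_F}
\lVert\lambda\rVert^{-2s},\qquad
\widehat E(\Lambda,s)=\Gamma_F(2s)\,E(\Lambda,s).\]
\end{defn}

\subsection{The torus and its lattices}
Put
\[T_{K/F}=\{u\in T_K\mid uu'=1\},\quad U_{K/F}=U_K\cap T_{K/F},\quad
w_{K/F}=[U_K:U_FU_{K/F}],\]
and let $U_{K/F}^2$ be the group of squares in $U_{K/F}$.
It is discrete in $T_{K/F}$, and an integral over $T_{K/F}/U_{K/F}^2$ means
an integral over a fundamental domain. We write
\[\delta\colon T_K\longrightarrow T_{K/F},\qquad\delta(z)=z/z'.\]
Every $\eps\in U_K$ satisfies $\eps^2=(\eps\eps')\,\delta(\eps)\in U_FU_{K/F}$.
As $U_K$ is finitely generated, $w_{K/F}$ is finite.

Above each $v\in S_F$ fix a place $w$ of $K$. We now define, place by place,
a map $\rho\colon K_\R\to\D_F$, a Haar measure $\dtimes u$ on $T_{K/F}$,
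and a lift $\tilde u\in T_K$ of each $u\in T_{K/F}$.
\begin{itemize}
\item If $w'\neq w$, then $K_w=K_{w'}=F_v$, and $\rho(z)_v=z_w+z_{w'}j_v$.
The $v$-component of $T_{K/F}$ consists of the pairs $(x,x^{-1})$ with
$x\in F_v^\times$, and carries the measure $\dtimes x$.
The lift of $(x,x^{-1})$ is $\lvert x\rvert^{-1/2}(x,1)$.
\item If $w'=w$, then $F_v=\R$, $K_w=\C$, and $\rho(z)_v=(1+i)z_w$.
The $v$-component of $T_{K/F}$ is the unit circle, with total mass $2\pi$.
The lift of $u_w$ is either of its square roots.
\end{itemize}
Thus $\delta(\tilde u)=u$ and $\absN{\tilde u}=1$.
The map $\rho$ is an $F_\R$-linear bijection, and it preserves measures:
in the second case, multiplication by $1+i$ doubles areas, while the measure
on $K_w$ is twice that on $\D_v$. Consequently
\[\Lambda_u:=\rho(\tilde u\frA)\]
is an $O_F$-stable lattice of covolume $V$, for every $u\in T_{K/F}$.

\section{Hecke's integral formula}
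\subsection{A function on the torus}\label{subsec:h}
For $u\in T_{K/F}$, put
\[h(u)=\prod_{v\in S_F}\bigl(\lvert u_w\rvert+\lvert u_w\rvert^{-1}\bigr)^{n_v}.\]

\begin{lem}\label{lem:norm}
For $z\in T_K$, we have
$\lVert\rho(z)\rVert^2=\absN{z}\,h\bigl(\delta(z)\bigr)$.
\end{lem}
\begin{proof}
Whether or not $w'=w$, we have
$\lvert\delta(z)_w\rvert=\lvert z_w\rvert/\lvert z_{w'}\rvert$ and
\[\lvert\rho(z)_v\rvert^2=\lvert z_w\rvert^2+\lvert z_{w'}\rvert^2
=\lvert z_w\rvert\,\lvert z_{w'}\rvert\,
\bigl(\lvert\delta(z)_w\rvert+\lvert\delta(z)_w\rvert^{-1}\bigr).\]
Raise this to the power $n_v$ and multiply over $v$, noting that
$\absN{z}=\prod_v(\lvert z_w\rvert\,\lvert z_{w'}\rvert)^{n_v}$.
\end{proof}

\begin{lem}\label{lem:beta}
For $\re(s)>0$, we have
$\displaystyle\int_{T_{K/F}}h(u)^{-s}\,\dtimes u
=\frac{\Gamma_K(s)}{\Gamma_F(2s)}$.
\end{lem}
\begin{proof}
The integral is a product over $v\in S_F$. If $w'=w$, the factor is
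$2\pi\cdot2^{-s}$, which equals $\gamma_w(s)/\gamma_v(2s)$ by (\ref{eq:gamma}).
If $w'\neq w$, then by (\ref{eq:polar}) the factor is
\[2c_v\int_0^\infty(r+r^{-1})^{-n_vs}\frac{dr}{r}
=c_v\frac{\Gamma(n_vs/2)^2}{\Gamma(n_vs)}
=\frac{\gamma_w(s)\,\gamma_{w'}(s)}{\gamma_v(2s)}.\]
Here we substituted $x=r^2$ and used Euler's integral
$\int_0^\infty x^{a-1}(1+x)^{-2a}dx=\Gamma(a)^2/\Gamma(2a)$ with $a=n_vs/2$.
\end{proof}

\subsection{The integral formula}\label{subsec:HIF}
\begin{thm}\label{thm:HIF}
Let $\re(s)>1$. The series $E(\Lambda_u,s)$ converges absolutely for every
$u\in T_{K/F}$ and depends only on $u$ modulo $U_{K/F}^2$, and
\begin{equation}\label{eq:HIF}
\xi_K(s,A)=\frac1{w_{K/F}}\int_{T_{K/F}/U_{K/F}^2}
\widehat E\bigl(\rho(\tilde u\frA),s\bigr)\,\dtimes u.
\end{equation}
\end{thm}
\begin{proof}
On $U_K$ the map $\delta$ has kernel $U_F$, and on $U_{K/F}$ it is the
squaring map. So it identifies $U_K/U_F$ with a group
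$\Delta\subset T_{K/F}$ which contains $U_{K/F}^2$ with index $w_{K/F}$.

Suppose first that $s$ is real, so that all terms below are positive and
may be rearranged freely. Apply Lemma \ref{lem:norm} to $z=\tilde u\alpha$
for $0\neq\alpha\in\frA$, and collect the $\alpha$ into $U_K$-orbits:
\begin{equation}\label{eq:translates}
E(\Lambda_u,s)=V^s\sumpr_{\alpha\in\frA/U_K}\absN{\alpha}^{-s}
\sum_{\eta\in\Delta}h\bigl(u\,\delta(\alpha)\,\eta\bigr)^{-s}.
\end{equation}
This is invariant under translation of $u$ by $\Delta$.
Integrate it over $T_{K/F}/U_{K/F}^2$. In the inner sum, each of the
$w_{K/F}$ cosets of $U_{K/F}^2$ unfolds to the integral of a translate of
$h^{-s}$ over $T_{K/F}$. Lemma \ref{lem:beta} therefore gives
\[\int_{T_{K/F}/U_{K/F}^2}E(\Lambda_u,s)\,\dtimes u
=w_{K/F}\,\frac{\Gamma_K(s)}{\Gamma_F(2s)}\,
V^s\sumpr_{\alpha\in\frA/U_K}\absN{\alpha}^{-s}.\]
By (\ref{eq:xi}), this is (\ref{eq:HIF}).

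The last expression is finite, so (\ref{eq:translates}) converges at some
point $u_0$. The evident inequality $h(ab)\leq h(a)h(b)$ gives
$h(ua)^{-s}\leq h(u_0/u)^s\,h(u_0a)^{-s}$, so it converges at every $u$.
For complex $s$, the computation at $\re(s)$ shows that all the sums and
integrals converge absolutely, and the same steps apply.
\end{proof}

\begin{rem}
Let $F=\Q$, and let $K$ be real quadratic with fundamental unit $\eps>1$.
Then $T_{K/F}\cong\R^\times$, and by (\ref{eq:translates}) the integrand is
a function of $t=\lvert u_w\rvert$, invariant under $t\mapsto\eps^2t$.
The pair $(U_{K/F}^2,w_{K/F})$ is $(\eps^{2\Z},1)$ if $\N(\eps)=1$, and
$(\eps^{4\Z},2)$ otherwise. In both cases (\ref{eq:HIF}) becomes
(\ref{eq:classical}).
\end{rem}

\subsection{Extension to the whole plane}\label{subsec:continuation}
Outside the half-plane $\re(s)>1$, the integrand in (\ref{eq:HIF}) has to be
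defined by analytic continuation. We do this by the method of Riemann and
Hecke, as in \cite[\S2.3]{Yamamoto}, keeping track of uniformity in $u$.

\begin{prop}
For each $u$, the function $s(s-1)\widehat E(\Lambda_u,s)$ extends to an
entire function, and \textup{(\ref{eq:HIF})} holds for all $s\neq0,1$.
\end{prop}
\begin{proof}
Let $n=[F:\Q]$. The form $Q(z)=\sum_vn_v\lvert z_v\rvert^2$ makes $\D_F$ a
Euclidean space of dimension $2n$, whose volume is our measure.
For a lattice $L$ of covolume $V$ with Euclidean dual $L^\vee$, put
$\theta(r,L)=\sum'_{\lambda\in L}e^{-\pi r^2Q(\lambda)}$.
Poisson summation reads
\[1+\theta(r,L)=V^{-1}r^{-2n}\bigl(1+\theta(r^{-1},L^\vee)\bigr).\]
Rescaling the variable in (\ref{eq:gamma}) gives
\[\Gamma_F(2s)\lVert\lambda\rVert^{-2s}
=\int_{T_F}e^{-\pi Q(t\lambda)}\absN{t}^{2s}\,\dtimes t.\]
Write $t=rb$ with $r>0$ and $b\in T_F^1$, so that $\dtimes t=db\,dr/r$ for a
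Haar measure $db$ on $T_F^1$. Let $B$ be a relatively compact fundamental
domain for $U_F$ in $T_F^1$. For $\re(s)>1$, sum over the nonzero
$\lambda\in\Lambda_u/U_F$, and then apply Poisson summation to
$L=b\Lambda_u$ in the range $r<1$. The result is
\begin{align*}
V^{-s}\widehat E(\Lambda_u,s)
&=\int_B\int_0^\infty\theta(r,b\Lambda_u)\,r^{2ns}\frac{dr}{r}\,db\\
&=\frac{\vol(B)}{2n}\Bigl(\frac1{V(s-1)}-\frac1s\Bigr)+I(u,s),
\end{align*}
where
\[I(u,s)=\int_B\int_1^\infty\Bigl(\theta(r,b\Lambda_u)\,r^{2ns}
+V^{-1}\theta\bigl(r,(b\Lambda_u)^\vee\bigr)\,r^{2n(1-s)}\Bigr)
\frac{dr}{r}\,db.\]

If $u$ stays in a compact set and $b\in B$, then $b\tilde u$ stays in a
compact subset of $T_K$. The lattices $b\Lambda_u=\rho(b\tilde u\frA)$ and
their duals are then images of two fixed lattices under a relatively compact
set of linear automorphisms. So both theta series are $O(e^{-cr^2})$ for
$r\geq1$, uniformly, with some $c>0$. Hence $I(u,s)$ is entire in $s$ and
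bounded on compact sets of pairs $(u,s)$. By (\ref{eq:translates}) and the
identity theorem, it is $U_{K/F}^2$-invariant and independent of the choice
of square roots in $\tilde u$. Choosing these continuously near a given
point shows that $I$ is continuous.

Finally, $T_{K/F}/U_{K/F}^2$ is compact, being the image under $\delta$ of
the compact group $T_K^1/U_FU_{K/F}$. The right side of (\ref{eq:HIF}) is
therefore holomorphic on $\C\setminus\{0,1\}$. By Theorem \ref{thm:HIF},
it is the continuation of $\xi_K(s,A)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bekki} H.~Bekki,
The relative Hecke integral formula for an arbitrary extension of number
fields, J.\ Number Theory, 197 (2019).
Section numbers refer to arXiv:1712.08392.
\bibitem{CL} G.~Cornelissen, O.~Lorscheid,
Toroidal automorphic forms, Waldspurger periods and double Dirichlet series,
arXiv:0906.5284.
\bibitem{Hecke} E.~Hecke,
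\"Uber die Kroneckersche Grenzformel f\"ur reelle quadratische K\"orper und
die Klassenzahl relativ-Abelscher K\"orper (1917),
Mathematische Werke, 198--207.
\bibitem{Khayutin} I.~Khayutin,
Non-vanishing of class group $L$-functions for number fields with a small
regulator, arXiv:1901.06710.
\bibitem{Konno} S.~Konno,
Eisenstein series in hyperbolic $3$-space and Kronecker limit formula for
biquadratic field, Nagoya Math.\ J., 113 (1989), 129--146.
\bibitem{Neukirch} J.~Neukirch,
Algebraic Number Theory, Springer, Berlin, 1999.
\bibitem{Siegel} C.~L.~Siegel,
Advanced Analytic Number Theory,
Tata Institute of Fundamental Research, Bombay, 1980.
\bibitem{Wielonsky} F.~Wielonsky,
S\'eries d'Eisenstein, int\'egrales toro\"{\i}dales et une formule de Hecke,
Enseign.\ Math., 31 (1985), 93--135.
\bibitem{Yamamoto} S.~Yamamoto,
Hecke's integral formula for quadratic extensions of a number field,
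arXiv:math/0602618. Published as: Hecke's integral formula for relative
quadratic extensions of algebraic number fields, Nagoya Math.\ J., 189 (2008).
Section numbers refer to the arXiv version.
\bibitem{Yoshida} H.~Yoshida,
Absolute CM-Periods, Mathematical Surveys and Monographs, Vol.~106,
American Mathematical Society, 2003.
\bibitem{Zagier} D.~Zagier,
Eisenstein series and the Riemann zeta-function,
\textit{Automorphic Forms, Representation Theory and Arithmetic
(Bombay, 1979)}, 275--301, Springer, Berlin, 1981.
\end{thebibliography}
\end{document}
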